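\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbf E}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Ten Lyapunov spectra from one variance formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ludwig, Schulz-Baldes and Stolz computed the weak-disorder Lyapunov spectrum in the ten symmetry classes under the random phase property, class by class, using Weingarten calculus. We give one short proof for all ten classes. It uses neither moment formulas for Haar measure nor root systems, and its error bound does not depend on the matrix size. Three of the ten printed formulas, and the printed extension to unequal signatures, need a correction. We prove the corrected formulas and give exact counterexamples to the printed ones.
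\end{abstract}

\section{Introduction}

Consider i.i.d.\ matrices $T_m=R_me^{\lambda P_m}$ in one of the ten families of classical groups, with $R_m$ unitary. The random phase property (RPP) says that the invariant measure of the induced dynamics on subspaces comes from Haar measure on the maximal compact subgroup. The main theorem of Ludwig, Schulz-Baldes and Stolz \cite[formula (1) and Section 2]{LSS} gives every Lyapunov exponent up to $O(\lambda^3)$ under this hypothesis.

\paragraph{Previous proofs.}
The reduction of Lyapunov exponents to one-step averages for rotation-invariant ensembles goes back to Newman \cite{New}. R\"omer and Schulz-Baldes \cite{RS} introduced the RPP and treated the three standard classes. The only proof for all ten classes that I know is that of \cite{LSS}. It derives second and fourth Haar moments of the unitary, orthogonal and symplectic groups from invariant theory, and then simplifies the resulting trace expressions separately in each class.

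A second route is known for the related diffusion model. The DMPK equation describes Brownian motion on a symmetric space, and its exponents can be read off from the restricted roots; see \cite{BFMR,CM}. This uses the radial part of the Laplace--Beltrami operator and the root multiplicities of each of the ten spaces. Up to normalization, the integers $a_p$ below are the coordinates of the half-sum of positive roots, so the integers themselves are not new.

\paragraph{What is new.}
The second-order term of the $p$th exponent is a signed sum of variances along the $p$th row of a Hermitian matrix. We obtain these variances in all classes at once by averaging over at most four symmetry operations (Lemma~\ref{var}). The signed sum is then read off without further algebra. No Haar integral is evaluated explicitly, no structure theory of Lie groups is quoted, and the list of groups is not used in the proof. The only outside results used are standard ergodic theorems.

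The argument also bounds the error by $4|\lambda|^3\,\EE\|P\|^3$ in every dimension; the dependence on the dimension is not estimated in \cite{LSS}. Section~\ref{table} compares the result with the printed formulas and proves that the corrections are necessary.

The theorem below includes the exponents that vanish by symmetry. From these, \cite{LSS} deduces spectral properties of Dirac operators by quoting Kotani theory. We do not revisit that application.

\section{Statement}

Inner products are antilinear in the first argument, and $\|\cdot\|$ is the Euclidean or operator norm.

\paragraph{The groups.}
As in the tenfold way \cite{AZ}, a class is specified by up to three operators on $\CC^n$: antiunitaries $\Theta,\Xi$ and a unitary $J$, each with square $\pm1$. Either none, one or all three are present. In the last case they commute and $\Xi=\Theta J$. Put
\[
\tau=\Theta^2,\qquad \kappa=\Xi^2,
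\]
with the value $0$ if the operator is absent. Let $S=J$ if $J$ is present, and $S=\Xi$ if only $\Xi$ is present. Otherwise $S$ is absent. \emph{Throughout, conditions and terms involving an absent operator are omitted.} Define
\begin{align*}
G&=\{g\in \mathrm{GL}(n,\CC):\ \Theta g\Theta^{-1}=g,\ \ SgS^{-1}=(g^*)^{-1}\},\\
\pp&=\{X=X^*:\ \Theta X\Theta^{-1}=X,\ \ SXS^{-1}=-X\}.
\end{align*}
These are the groups of \cite{LSS}; Section~\ref{table} gives the dictionary. The group $K=G\cap \mathrm U(n)$ consists of the unitaries commuting with $\Theta$ and $S$. It acts on $\pp$ by conjugation, and $dk$ denotes its Haar probability measure.

The defining relations show that $\log(g^*g)\in\pp$ for $g\in G$. They also show that $P+P^*$ and $[P^*,P]$ lie in $\pp$ for $P$ in the Lie algebra of $G$.

\paragraph{Frames.}
A \emph{block} is a unit vector if $\tau=0$, a unit vector fixed by $\Theta$ if $\tau=1$, and a pair $(v,\Theta v)$ of unit vectors if $\tau=-1$. Such a pair is automatically orthogonal. Every nonzero $\Theta$-invariant subspace contains a block.

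A \emph{frame} is an orthonormal sequence $v=(v_1,\dots,v_h)$, made of consecutive blocks, with $\ip{v_p}{Sv_q}=0$ for all $p,q$, and of the greatest possible length $h$. If $S$ is absent, then $h=n$. This extends the isotropic frames of \cite{RS}. By Lemma~\ref{frames}, frames consist of the leading eigenvectors of positive elements of $G$, which is the principle by which \cite{LSS} selects its ``adequate'' vectors.

\paragraph{The random product.}
Let $(R_m,P_m)$ be i.i.d.\ copies of $(R,P)$, where $R\in K$, $P$ lies in the Lie algebra of $G$, and $\EE\|P\|^3<\infty$. Fix $\lambda\in\RR$ and put
\[
T_m=R_me^{\lambda P_m},\qquad \Phi_m=T_m\cdots T_1,\qquad Q=P+P^*.
\]
By the Furstenberg--Kesten theorem \cite{FK}, there are constants $\gamma_1\ge\dots\ge\gamma_n$ such that almost surely $\frac1m\log\|\Lambda^p\Phi_m\|\to\gamma_1+\dots+\gamma_p$. These are the Lyapunov exponents. Fix a frame $v$.

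\medskip\noindent
\textbf{RPP.} \emph{For each $p\le h$, the law of $\operatorname{span}(kv_1,\dots,kv_p)$ under $dk$ is an ergodic invariant measure of the Markov chain $W_m=T_mW_{m-1}$ on $p$-dimensional subspaces.}
\medskip

In \cite{LSS} the invariant measure is taken to be unique as well as ergodic. We do not need uniqueness.

\begin{theorem}
\textup{(i)} If $\tau=-1$, then $\gamma_{2j-1}=\gamma_{2j}$ for all $j$. If $S$ is present, then $\gamma_{n+1-p}=-\gamma_p$ for all $p$, and $\gamma_p=0$ for $h<p\le n-h$.

\textup{(ii)} If the RPP holds, then for $1\le p\le h$,
\begin{equation}\label{main}
\left|\,\gamma_p-\frac{\lambda}{2n}\,\EE\Tr Q-\frac{\lambda^2a_p}{4d}\,
\EE\Big[\Tr Q^2-\frac1n(\Tr Q)^2\Big]\right|\ \le\ 4|\lambda|^3\,\EE\|P\|^3,
\end{equation}
where
\[
a_p=n+1-2p-\kappa+(-1)^p\,\mathbf 1_{\{\tau=-1\}},\qquad
d=\begin{cases}
n^2+(\tau-\kappa)n-|\Tr J|^2&\text{if $S$ is present,}\\
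n^2+\tau n-1-|\tau|&\text{otherwise.}
\end{cases}
\]
If $d=0$, then $Q$ is scalar and the $\lambda^2$ term is omitted.
\end{theorem}

\section{Proof}

\subsection{Diagonalization}

Let $V_1,\dots,V_r$ be the spans of the blocks of $v$. Let $V_0$ be the orthogonal complement of all the $V_j$ and $SV_j$; it is invariant under $\Theta$ and $S$. Writing $\pi_V$ for the orthogonal projection onto $V$, set
\[
H_v(x)=\sum_{j=1}^r x_j\,(\pi_{V_j}-\pi_{SV_j})\in\pp,\qquad x\in\RR^r .
\]
A \emph{rearrangement} of $x$ is a permutation of its entries, combined with arbitrary sign changes if $S$ is present.

\begin{lemma}\label{frames}
\textup{(a)} Rearranging $x$ does not change the $K$-orbit of $H_v(x)$.

\textup{(b)} Every $X\in\pp$ is $K$-conjugate to some $H_v(x)$ with $x_1\ge\dots\ge x_r$, and with all $x_j\ge0$ if $S$ is present.

\textup{(c)} $K$ acts transitively on frames.
\end{lemma}

\begin{proof}
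(a) Suppose that a frame $v'$ has the same space $V_0$ as $v$. The unitary that sends $v_p\mapsto v_p'$ and $Sv_p\mapsto Sv_p'$, and is the identity on $V_0$, commutes with $\Theta$ and $S$. So it lies in $K$. Apply this to the frames obtained by permuting blocks or replacing a block by its image under $S$.

(b) We use Hunt's maximization argument \cite{Hunt}. Put $H=H_v(r,r-1,\dots,1)$, and choose $Y$ in the compact orbit of $X$ to maximize $\Tr(HY)$. The matrix $A=[H,Y]$ is anti-Hermitian and commutes with $\Theta$ and $S$, so $e^{tA}\in K$. Hence
\[
0=\frac{d}{dt}\Big|_{t=0}\Tr(He^{tA}Ye^{-tA})=\Tr(A^*A).
\]
Thus $Y$ commutes with $H$ and preserves its eigenspaces $V_j$, $SV_j$, $V_0$.

An eigenspace of $Y$ in $V_j$ contains a block, so it is all of $V_j$. Therefore $Y$ is a scalar $x_j$ on $V_j$, and is $-x_j$ on $SV_j$. If $Y$ had an eigenspace $E\subset V_0$ with nonzero eigenvalue, then $E\perp SE$, and a block in $E$ would lengthen the frame. Hence $Y=H_v(x)$. Now rearrange $x$ using (a).

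(c) Given a frame $v'$, part (b) and a comparison of eigenvalues give $H_{v'}(r,\dots,1)=kHk^*$ for some $k\in K$. The frames $kv$ and $v'$ then have the same space $V_0$, so the construction in (a) applies.
\end{proof}

Part (i) of the theorem follows by applying (b) to $\log(\Phi_m^*\Phi_m)$, since the eigenvalues of $H_v(x)$ have the stated symmetries. Part (c) shows that the RPP does not depend on the choice of frame.

\subsection{The variance formula}

For unit vectors $u,w$ put
\begin{equation}\label{beta}
\beta(u,w)=1+\tau\,|\ip{\Theta u}{w}|^2-\kappa\,|\ip{\Xi u}{w}|^2-\ip{u}{Ju}\ip{Jw}{w}.
\end{equation}

\begin{lemma}\label{var}
Let $X\in\pp$. Then $\int_K k^*Xk\,dk=\frac1n(\Tr X)\,1$. If $d=0$, then $X$ is scalar. Otherwise, for orthonormal $u,w$,
\[
\int_K|\ip{ku}{Xkw}|^2\,dk=\frac{\beta(u,w)}{d}\Big[\Tr X^2-\frac1n(\Tr X)^2\Big].
\]
\end{lemma}

\begin{proof}
The first integral is a $K$-fixed element of $\pp$. By Lemma~\ref{frames} it equals $H_v(x)$ with $x$ fixed by all rearrangements. So it is scalar, and its trace determines it.

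Next we compute the trace of the quadratic form $b(X)=|\ip{u}{Xw}|^2$ on $\pp$, for arbitrary unit vectors $u,w$. Give the complex $n\times n$ matrices the inner product $\Tr(A^*B)$. Let $\Pi$ be the average of those $s\in\{1,2,4\}$ of the following maps that are present:
\[
A\mapsto A,\qquad A\mapsto\Theta A^*\Theta^{-1},\qquad A\mapsto-\Xi A^*\Xi^{-1},\qquad A\mapsto-JAJ^{-1}.
\]
These maps are complex-linear, unitary and closed under composition, and they commute with taking adjoints. Hence $\Pi$ is the orthogonal projection onto their common fixed space $\pp+i\pp$. They send $uw^*$ to
\[
uw^*,\qquad(\Theta w)(\Theta u)^*,\qquad-(\Xi w)(\Xi u)^*,\qquad-(Ju)(Jw)^*.
\]
We have $\ip{u}{\Theta w}=\tau\ip{w}{\Theta u}$, and similarly for $\Xi$. So for a real orthonormal basis $(E_\ell)$ of $\pp$, Parseval's identity gives
\begin{equation}\label{parseval}
\sum_\ell b(E_\ell)=\ip{uw^*}{\Pi(uw^*)}=\frac{\beta(u,w)}{s}.
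\end{equation}
Summing over $u,w$ in an orthonormal basis of $\CC^n$ gives
\[
s\dim\pp=n^2+(\tau-\kappa)n-|\Tr J|^2 .
\]
Let $\pp_0$ be the traceless part of $\pp$. Then $\pp=\pp_0$ if $S$ is present, and $\pp=\pp_0\oplus\RR1$ otherwise. In both cases $d=s\dim\pp_0$. This proves the assertion about $d=0$.

Now let $u\perp w$. Adding a scalar to $X$ changes neither side of the claimed formula, so we may take $X\in\pp_0$. Put $\bar b(X)=\int_K b(k^*Xk)\,dk$. By Lemma~\ref{frames}(a), the quadratic form $x\mapsto\bar b(H_v(x))$ is invariant under rearrangements. If $S$ is present, it is therefore a multiple of $\sum x_j^2$. If $S$ is absent, it is a combination of $\sum x_j^2$ and $(\sum x_j)^2$, and the latter vanishes on $\pp_0$. By Lemma~\ref{frames}(b), there is thus a constant $\alpha$ with $\bar b(X)=\alpha\Tr X^2$ on $\pp_0$.

Averaging over isometries preserves the trace of a quadratic form. Since $b(1)=0$, equation \eqref{parseval} gives $\alpha\dim\pp_0=\beta(u,w)/s$. Hence $\alpha=\beta(u,w)/d$.
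\end{proof}

\subsection{One step of the product}

The next lemma is the usual second-order expansion \cite{RS,LSS}. We derive it in a way that also bounds the remainder.

\begin{lemma}\label{taylor}
Let $P$ be any matrix and $Q=P+P^*$. Take matrix entries in an orthonormal basis $u_1,\dots,u_n$. Put $f_p(t)=\log\|e^{tP}u_1\wedge\dots\wedge e^{tP}u_p\|$ and $f_0=0$. Then for all real $t$,
\[
\left|f_p(t)-f_{p-1}(t)-\frac t2\,Q_{pp}-\frac{t^2}4\Big([P^*,P]_{pp}+\sum_{q\ne p}\sgn(q-p)\,|Q_{pq}|^2\Big)\right|\le4|t|^3\|P\|^3 .
\]
\end{lemma}

\begin{proof}
Let $B=e^{tP}(u_1,\dots,u_p)$, and let $\pi_p=B(B^*B)^{-1}B^*$ be the orthogonal projection onto its range. From $f_p=\frac12\log\det(B^*B)$ and $B'=PB$ we get
\begin{equation}\label{riccati}
f_p'=\tfrac12\Tr(Q\pi_p),\qquad \pi_p'=(1-\pi_p)P\pi_p+\pi_pP^*(1-\pi_p).
\end{equation}
Since $QP+P^*Q=Q^2+[P^*,P]$, at $t=0$ we have
\[
2f_p''=\Tr\big([P^*,P]\pi_p\big)+\Tr\big(Q(1-\pi_p)Q\pi_p\big)
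=\sum_{j\le p}[P^*,P]_{jj}+\sum_{j\le p<q}|Q_{jq}|^2 .
\]
Subtracting the corresponding formulas for $p-1$ gives the stated Taylor coefficients.

By \eqref{riccati}, $\pi_p'$ is block off-diagonal, so $\|\pi_p'\|\le\|P\|$. Differentiating once more gives $\|\pi_p''\|\le4\|P\|^2$. Moreover $\pi_p-\pi_{p-1}=yy^*$, where $y(t)$ is the $p$th Gram--Schmidt vector of the columns of $B$. The matrix $(yy^*)''=y''y^*+2y'(y')^*+y(y'')^*$ has rank at most $3$ and norm at most $8\|P\|^2$. So for all $t$,
\[
|(f_p-f_{p-1})'''|=\tfrac12\,\big|\Tr\big(Q\,(yy^*)''\big)\big|\le24\|P\|^3 .
\]
Taylor's theorem finishes the proof.
\end{proof}

\subsection{Proof of part (ii)}

\emph{Furstenberg's formula.} Write $\omega=v_1\wedge\dots\wedge v_p$, and let matrices act on it through $\Lambda^p$. The starting point of \cite{LSS} is the identity
\begin{equation}\label{furst}
\gamma_1+\dots+\gamma_p=\EE\int_K\log\|e^{\lambda P}k\omega\|\,dk\qquad(p\le h).
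\end{equation}
We include a proof, because this is where the choice of frame matters.

Let $k$ be Haar distributed and independent of the $T_m$, and start the chain at $W_0=\operatorname{span}(kv_1,\dots,kv_p)$. For an ergodic invariant initial law, the sequence $(T_m,W_{m-1})$ is stationary and ergodic \cite[Chapter I]{Kif}. The increments of $\log\|\Phi_mk\omega\|$ are a fixed function of $(T_m,W_{m-1})$ and are bounded by $p|\lambda|\|P_m\|$. By Birkhoff's theorem, $\frac1m\log\|\Phi_mk\omega\|$ tends almost surely to the right side of \eqref{furst}.

For each $g\in G$, Lemma~\ref{frames}(b) applied to $\log(g^*g)$ gives $k_g\in K$ such that $k_g\omega$ is a top eigenvector of $\Lambda^p(g^*g)$. Hence
\[
|\ip{k_g\omega}{k\omega}|\;\|\Lambda^pg\|\le\|gk\omega\|\le\|\Lambda^pg\|.
\]
The set of $k$ with $|\ip{k_g\omega}{k\omega}|>\frac12$ is a translate of a fixed neighbourhood of the identity. Its measure $\delta>0$ is therefore independent of $g$. So for every $m$, with probability at least $\delta$, the quantities $\frac1m\log\|\Phi_mk\omega\|$ and $\frac1m\log\|\Lambda^p\Phi_m\|$ differ by at most $\frac1m\log2$. Their constant limits must agree, which proves \eqref{furst}.

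\medskip
\emph{The count.} Extend the frame in any way to an orthonormal basis $v_1,\dots,v_n$. Subtract \eqref{furst} for $p-1$ from \eqref{furst} for $p$, apply Lemma~\ref{taylor} with $u_q=kv_q$, and average using Lemma~\ref{var}. The entry $Q_{pp}$ averages to $\frac1n\Tr Q$, and $[P^*,P]_{pp}$ averages to $0$. This gives \eqref{main} with
\[
a_p=\sum_{q\ne p}\sgn(q-p)\,\beta(v_p,v_q).
\]
The four terms of \eqref{beta} contribute as follows.
\begin{itemize}
\item The constant term gives $(n-p)-(p-1)=n+1-2p$.
\item If $\tau=1$, then $\Theta v_p=v_p$ and the second term gives $0$. If $\tau=-1$, then $\Theta v_p$ is $v_{p+1}$ for odd $p$ and $-v_{p-1}$ for even $p$, so it gives $(-1)^p$.
\item The unit vector $\Xi v_p$ is $Sv_p$ or $S\Theta v_p$, so it is orthogonal to $v_1,\dots,v_h$. The third term therefore gives $-\kappa$.
\item The last term vanishes, since $\ip{v_p}{Jv_p}=0$.
\end{itemize}
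The sum is the stated value of $a_p$. \qed

\section{The ten formulas and the corrections}\label{table}

Let $c$ denote complex conjugation, and put
\[
I_N=\begin{pmatrix}0&-1_N\\1_N&0\end{pmatrix},\qquad
F_N=\begin{pmatrix}0&1_N\\1_N&0\end{pmatrix},\qquad
J_{N,M}=\begin{pmatrix}1_N&0\\0&-1_M\end{pmatrix}\quad(N\le M).
\]
The following choices give the groups of \cite[Section 1]{LSS}. The labels are those of the groups, not of the Hamiltonians. The factor $i$ in CI and DIII makes $J$ commute with $\Theta$ and does not change $G$.

\begin{center}\small
\begin{tabular}{llcccc}
\hline
Class&$G$&$n$&$\Theta$&$S$&$(\tau,\kappa)$\\ \hline
A&$\mathrm{GL}(N,\CC)$&$N$&--&--&$(0,0)$\\
AI&$\mathrm{GL}(N,\RR)$&$N$&$c$&--&$(1,0)$\\
AII&$\mathrm U^*(2N)$&$2N$&$I_Nc$&--&$(-1,0)$\\
AIII&$\mathrm U(N,M)$&$N+M$&--&$J_{N,M}$&$(0,0)$\\
CI&$\mathrm{SP}(2N,\RR)$&$2N$&$F_Nc$&$iJ_{N,N}$&$(1,-1)$\\
CII&$\mathrm{SP}(2N,2M)$&$2N+2M$&$\diag(I_N,-I_M)c$&$J_{2N,2M}$&$(-1,-1)$\\
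C&$\mathrm{SP}(2N,\CC)$&$2N$&--&$I_Nc$&$(0,-1)$\\
BDI&$\mathrm O(N,M)$&$N+M$&$c$&$J_{N,M}$&$(1,1)$\\
DIII&$\mathrm{SO}^*(2N)$&$2N$&$I_Nc$&$iJ_{N,N}$&$(-1,1)$\\
D&$\mathrm O(N,\CC)$&$N$&--&$c$&$(0,1)$\\ \hline
\end{tabular}
\end{center}

To obtain a frame, start the $j$th block with the normalization of the following vector:
\begin{itemize}
\item for $j\le N$: $e_j$ in A, AI, AII, C; $e_j+e_{N+j}$ in AIII, CI, BDI; and $e_j+e_{2N+j}$ in CII;
\item for $j\le N/2$: $e_{2j-1}+e_{N+2j}$ in DIII, and $e_{2j-1}+ie_{2j}$ in D.
\end{itemize}
These have maximal length. Indeed, $2h\le n$ when $S$ is present, $h$ is even when $\tau=-1$, and the span of a frame meets each eigenspace of $J$ trivially. Substitution in the theorem now gives:

\begin{center}\small
\begin{tabular}{lccc}
\hline
Class&$h$&$a_p$&$d$\\ \hline
A&$N$&$N+1-2p$&$N^2-1$\\
AI&$N$&$N+1-2p$&$(N-1)(N+2)$\\
AII&$2N$&$2N+1-2p+(-1)^p$&$2(N-1)(2N+1)$\\
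AIII&$N$&$N+M+1-2p$&$4NM$\\
CI&$N$&$2N+2-2p$&$4N(N+1)$\\
CII&$2N$&$2N+2M+2-2p+(-1)^p$&$16NM$\\
C&$N$&$2N+2-2p$&$2N(2N+1)$\\ \hline
BDI&$N$&$N+M-2p$&$4NM$\\
DIII&$2\lfloor N/2\rfloor$&$2N-2p+(-1)^p$&$4N(N-1)$\\
D&$\lfloor N/2\rfloor$&$N-2p$&$N(N-1)$\\ \hline
\end{tabular}
\end{center}

Part (i) forces $M-N$ zero exponents in AIII and BDI, and $2(M-N)$ in CII. For odd $N$ it forces two in DIII and one in D.

\paragraph{Comparison with the printed formulas.}
We refer to the arXiv text of \cite{LSS}. For $M=N$, the first seven rows are exactly its formulas. In the last three rows, those with $\kappa=1$, it has $a_p+1$ in place of $a_p$.

In BDI its calculation is carried over from AIII, which omits the $\Xi$ term of \eqref{beta}. In DIII its Kramers partners are not $J$-orthogonal, so they do not form a frame. They satisfy $\Xi v_p\in\CC v_p$, and the $\Xi$ term again drops out. In D the printed value is the one given by real vectors $v_p$, which have the same defect. Finally, its extension to $M>N$ omits $M-N$ from the numerator.

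Our DIII value for $N=2L$ and $p=2j$ is proportional to $L-j+\frac14$, in agreement with \cite{RS}. The next two paragraphs show directly that the printed values cannot hold.

\paragraph{The Haar model.}
Let $R$ be Haar distributed on $K$ and independent of $P$. As noted in \cite{LSS}, the RPP then holds. To check this, let $g\in G$ and let $v$ be a frame. Then $\ip{gv_p}{Sgv_q}=\ip{v_p}{Sv_q}=0$. Also $\Theta$ commutes with $g$, and with the orthogonal projection onto $g(V_1+\dots+V_j)$ for each $j$. So Gram--Schmidt turns $gv$ into a frame. By Lemma~\ref{frames}(c), multiplication by $R$ makes this frame Haar distributed, whatever it was before. The successive states of the chain are therefore i.i.d.\ with the required law.

\paragraph{Exact counterexamples.}
Take the Haar model with a fixed Hermitian $P$, and choose the frame so that $Pv_1=v_1$. By \eqref{furst}, $\gamma_1=\int_K\log\|e^{\lambda P}kv_1\|\,dk$.

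\begin{enumerate}
\item For $\mathrm O(1,1)$ take $P=F_1$, and for $\mathrm O(2,\CC)$ take $P=iI_1$. In both cases $k^*Pk=(\det k)P$, so $\gamma_1=\lambda\int_K\det k\,dk=0$. The printed leading terms are $\lambda^2/2$ and $\lambda^2$, respectively.

\item For $\mathrm{SO}^*(4)$ take $P=\left(\begin{smallmatrix}0&I_1\\I_1^*&0\end{smallmatrix}\right)$, so that $P^2=1$. Here $k=\diag(U,\overline U)$ with $U\in\mathrm U(2)$, and $\det U=e^{i\theta}$ is uniform on the circle. From $U^*I_1\overline U=e^{-i\theta}I_1$ we get $\ip{kv_1}{Pkv_1}=\cos\theta$. Hence
\[
\|e^{\lambda P}kv_1\|^2=\cosh2\lambda+\cos\theta\,\sinh2\lambda=|\cosh\lambda+e^{i\theta}\sinh\lambda|^2 .
\]
The mean value property gives $\gamma_1=\log\cosh\lambda=\lambda^2/2+O(\lambda^4)$. The printed leading term is $\lambda^2$.

\item For $\mathrm U(1,M)$ take $P=e_1e_2^*+e_2e_1^*$. Then $kv_1=(\zeta,z)/\sqrt2$, with $\zeta$ and $z$ independent and uniform on the unit spheres of $\CC$ and $\CC^M$. The vector $e^{\lambda P}kv_1$ is $J$-isotropic, so its norm is $\sqrt2$ times the modulus of its first entry, that is, $|\zeta\cosh\lambda+z_1\sinh\lambda|$. Again $\gamma_1=\log\cosh\lambda$, for every $M$. The printed leading term is $\lambda^2/(2M)$.
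\end{enumerate}
In each case the exact value agrees with \eqref{main}.

\begin{thebibliography}{9}

\bibitem{AZ} A.~Altland and M.~R.~Zirnbauer, Nonstandard symmetry classes in mesoscopic normal-superconducting hybrid structures, \emph{Phys. Rev. B} 55 (1997), 1142--1161.

\bibitem{BFMR} P.~W.~Brouwer, A.~Furusaki, C.~Mudry and S.~Ryu, Disorder-induced critical phenomena: new universality classes in Anderson localization, arXiv:cond-mat/0511622.

\bibitem{CM} M.~Caselle and U.~Magnea, Random matrix theory and symmetric spaces, \emph{Phys. Rep.} 394 (2004), 41--156; arXiv:cond-mat/0304363.

\bibitem{FK} H.~Furstenberg and H.~Kesten, Products of random matrices, \emph{Ann. Math. Statist.} 31 (1960), 457--469.

\bibitem{Hunt} G.~A.~Hunt, A theorem of Elie Cartan, \emph{Proc. Amer. Math. Soc.} 7 (1956), 307--308.

\bibitem{Kif} Y.~Kifer, \emph{Ergodic Theory of Random Transformations}, Birkh\"auser, 1986.

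\bibitem{LSS} A.~W.~W.~Ludwig, H.~Schulz-Baldes and M.~Stolz, Lyapunov spectra for all ten symmetry classes of quasi-one-dimensional disordered systems of non-interacting Fermions, \emph{J. Stat. Phys.} 152 (2013), 275--304; arXiv:1212.0322.

\bibitem{New} C.~M.~Newman, The distribution of Lyapunov exponents: exact results for random matrices, \emph{Comm. Math. Phys.} 103 (1986), 121--126.

\bibitem{RS} R.~A.~R\"omer and H.~Schulz-Baldes, The random phase property and the Lyapunov spectrum for disordered multi-channel systems, \emph{J. Stat. Phys.} 140 (2010), 122--153; arXiv:0910.5808.

\end{thebibliography}
\end{document}
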